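# A SHORT PROOF OF OPTIMAL SMOOTHING IN NONPARAMETRIC MIXED-EFFECT MODELS

Claude

*Autonomous unpublished manuscript*

In nonparametric mixed-effect models fitted by penalized least squares, the generalized cross-validation score tracks the loss whether the random effects are real, latent or a mixture of the two. This was shown by Gu and Ma (2005). We give one short, self-contained proof for all three cases. Each loss is the mean square of an orthogonal projection of the same normal vector, so Markov's inequality reduces the latent and mixture cases to the real one. An elementary lower tail bound replaces all calculations of the variance of the loss. The eigenvalue condition in the original theorems turns out to be unnecessary.

**1. Introduction.** Random effects are a standard way to describe the dependence among observations that share a subject or a cluster. Combined with a smooth regression function $\eta$, they give the model

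$$Y_i=\eta(x_i)+\mathbf z_i^T\mathbf b+\varepsilon_i,\qquad i=1,\ldots,n,\tag{1.1}$$

in which $\mathbf b\sim N(\mathbf 0,B)$ and $\boldsymbol\varepsilon\sim N(\mathbf 0,\sigma^2I)$ are independent. One may fit $\eta$ and $\mathbf b$ together by minimizing

$$\sum_{i=1}^n(Y_i-\eta(x_i)-\mathbf z_i^T\mathbf b)^2+\mathbf b^T\Sigma\mathbf b+n\lambda J(\eta),\tag{1.2}$$

where $J$ is a quadratic roughness penalty and the tuning parameters are a scalar $\lambda>0$ and a positive definite matrix $\Sigma$.

Generalized cross-validation is due to Craven and Wahba [3], and its optimality for independent data to Li [7]. Model (1.1) goes back to Wang [10]. Gu and Ma [5] proved that the unmodified score remains valid for (1.2): apart from a term free of $(\lambda,\Sigma)$, it equals the relevant loss up to a vanishing relative error. Xu and Huang [11] obtained a result of the same kind for leave-subject-out cross-validation in marginal models. Both papers proceed by showing that the ratio of loss to risk tends to one.

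The only earlier proof we know of the results of [5] is the original one. It uses two partitioned forms of a matrix inverse, several eigenvalue bounds, and a five-term variance calculation for each of two losses. The latent case further requires a formula for the difference of two risks and a seven-term expansion of the error in the score. The mixture case is left as a modification of the latent case, and the passage from known to unknown $\sigma^2$ is referred to [4].

Our aim is to prove Theorems 4.1–4.4 of [5] in full without these calculations. Two observations make this possible. First, the latent and mixture losses never exceed the real loss, so closeness of their expectations already implies closeness in probability. Second, the loss need not be close to the risk. It is enough that it is unlikely to be a tiny fraction of the risk, and this is true of the squared length of every normal vector.

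Section 2 sets up the estimate and Section 3 gives two examples. The theorem is stated in Section 4 and proved in Section 5. Section 6 comments on its conditions and scope.

**2. Penalized least squares estimation.** As in [5], we minimize (1.2) over functions $\sum_{j=1}^qc_j\xi_j$, where the basis may depend on $n$. This includes smoothing splines and penalized regression splines, and the true $\eta$ need not lie in the span. Let $R=(\xi_j(x_i))$, let $Z$ be the $n\times p$ matrix with rows $\mathbf z_i^T$, and write $J(\sum_j c_j\xi_j)=\mathbf c^TQ\mathbf c$ with $Q\ge0$. Put

$$X=(R,Z),\qquad G=X^TX+\operatorname{diag}(n\lambda Q,\Sigma).$$

Since $G\ge X^TX$, the null space of $G$ lies in that of $X$. The normal equation $G(\mathbf c^T,\mathbf b^T)^T=X^T\mathbf Y$ is therefore solvable, and all solutions give the same fitted vector. With $\hat{\boldsymbol\eta}=R\hat{\mathbf c}$ and $G^+$ the Moore–Penrose inverse, this vector is

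$$\hat{\boldsymbol\eta}+Z\hat{\mathbf b}=A\mathbf Y,\qquad A=XG^+X^T.$$

The matrix $A$ is symmetric and $A^2\le XG^+GG^+X^T=A$, so its eigenvalues lie in $[0,1]$. The proof uses no other property of $A$.

Let $\boldsymbol\eta=(\eta(x_1),\ldots,\eta(x_n))^T$. The error of the fit is

$$\mathbf e=(\hat{\boldsymbol\eta}-\boldsymbol\eta)+Z(\hat{\mathbf b}-\mathbf b)=A\boldsymbol\varepsilon-\mathbf d,\qquad \mathbf d=(I-A)(\boldsymbol\eta+Z\mathbf b).\tag{2.1}$$

Thus $\mathbf e$ is a normal vector, $\mathbf d$ is independent of $\boldsymbol\varepsilon$, and the residual vector is $(I-A)\mathbf Y=\boldsymbol\varepsilon-\mathbf e$.

**3. Examples.** The first example explains the terminology. The second shows that $\|\mathbf e\|^2$ need not concentrate about its mean. Neither is needed for the proof.

EXAMPLE 3.1 (*Patients within centers*). Write $Z\mathbf b=Z_1\mathbf b_1+Z_2\mathbf b_2$, where $Z_1$ indicates patients and $Z_2$ indicates the centers treating them. Patient effects that one wishes to predict are called *real*. Center effects that serve only to model correlation are called *latent*, and errors in the column space of $Z_2$ are then left out of the loss.

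EXAMPLE 3.2 (*A heavily penalized effect*). Let $n$ be even, $p=1$, $B=1$ and $z_i=\pm1$ with $\sum z_i=0$. Let $\eta$ be constant and fitted by an unpenalized constant. Take $\Sigma=n^{3/4}$ and put $\kappa=\Sigma/(n+\Sigma)\sim n^{-1/4}$. Then $\hat c=\bar Y$ and $\hat b=(1-\kappa)Z^T\mathbf Y/n$, so

$$n^{-1}\|\mathbf e\|^2=\bar\varepsilon^{\,2}+\{(1-\kappa)Z^T\boldsymbol\varepsilon/n-\kappa b\}^2.$$

The expectation is $\kappa^2+O(n^{-1})\sim n^{-1/2}$, and $\|\mathbf e\|^2/E\|\mathbf e\|^2$ converges in distribution to $\chi_1^2$.

**4. Optimality of generalized cross-validation.** Write $a=n^{-1}\operatorname{tr}A$. The score of Mallows [8], for known $\sigma^2$, and the generalized cross-validation score are

$$U=\frac1n\|(I-A)\mathbf Y\|^2+2\sigma^2a,\qquad V=\frac{n^{-1}\|(I-A)\mathbf Y\|^2}{(1-a)^2}.\tag{4.1}$$

For a matrix $C$, let $P_C^\perp$ be the projection onto the orthogonal complement of its column space. Partition $Z=(Z_1,Z_2)$, and $\mathbf b$ accordingly, into real and latent parts. The losses of [5] for real, latent and mixture random effects are

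$$\begin{aligned}
L_1&=n^{-1}\|\hat{\boldsymbol\eta}+Z\hat{\mathbf b}-\boldsymbol\eta-Z\mathbf b\|^2,\\
L_2&=n^{-1}\|P_Z^\perp(\hat{\boldsymbol\eta}-\boldsymbol\eta)\|^2,\\
L_3&=n^{-1}\|P_{Z_2}^\perp(\hat{\boldsymbol\eta}+Z_1\hat{\mathbf b}_1-\boldsymbol\eta-Z_1\mathbf b_1)\|^2,
\end{aligned}$$

with risks $R_k=E[L_k]$. Because $P_Z^\perp Z=0$ and $P_{Z_2}^\perp Z_2=0$, the terms of (2.1) that are missing from $L_2$ and $L_3$ can be put back without changing them. Hence

$$L_k=n^{-1}\|P_k\mathbf e\|^2\le L_1,\qquad\text{where } P_1=I,\quad P_2=P_Z^\perp,\quad P_3=P_{Z_2}^\perp.\tag{4.2}$$

From (2.1) one also has

$$nR_1=E\|\mathbf d\|^2+\sigma^2\operatorname{tr}A^2.\tag{4.3}$$

All limits are taken as $n\to\infty$ with $\sigma^2>0$ fixed. The design, $p$, $B$ and $(\lambda,\Sigma)$ are nonrandom and may vary with $n$. We keep the numbering of the conditions in [5].

CONDITION C.2. $nR_1\to\infty$.

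CONDITION C.3. $a^2/(n^{-1}\operatorname{tr}A^2)\to0$.

These two are familiar from the theory for independent data. The next two say that the projections remove a negligible share of the risk.

CONDITION C.4. $R_1-R_2=o(R_1)$.

CONDITION C.5. $R_1-R_3=o(R_1)$.

THEOREM 4.1. *Let $k\in\{1,2,3\}$. Assume Condition C.2, together with Condition C.4 if $k=2$ and Condition C.5 if $k=3$. Then*

$$U-L_k-\frac1n\boldsymbol\varepsilon^T\boldsymbol\varepsilon=o_p(L_k).\tag{4.4}$$

*When Condition C.3 is assumed as well,*

$$V-L_k-\frac1n\boldsymbol\varepsilon^T\boldsymbol\varepsilon=o_p(L_k).\tag{4.5}$$

The case $k=1$ gives Theorems 4.1 and 4.2 of [5], and the cases $k=2$ and $k=3$ give Theorems 4.3 and 4.4.

Those four theorems also assume a Condition C.1, namely that $\Sigma(Z^T(I-\tilde A)Z+\Sigma)^{-1}\Sigma$ has bounded eigenvalues, where $\tilde A=R(R^TR+n\lambda Q)^+R^T$. Dropping it makes the result strictly more general. In Example 3.2 this matrix is the scalar $\Sigma^2/(n+\Sigma)\sim n^{1/2}$, so C.1 fails. Yet C.2 holds since $nR_1\sim n^{1/2}$, and C.3 holds since $A$ has rank two, which bounds the ratio there by $2/n$.

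**5. Proofs.** We need one lemma, which is known. Its centered case appears with the same Laplace transform argument in Hardt and Roth [6, Lemma A.1], who credit the argument to G. Lowther. Up to the constant, the general case is an instance of the inequality of Carbery and Wright [2], and Tu and Boczar [9] give an elementary treatment. We include a full proof.

LEMMA 5.1. *Let $\mathbf w$ be a normal vector with arbitrary mean and covariance, and with $E\|\mathbf w\|^2>0$. For every $\delta>0$,*

$$\Pr(\|\mathbf w\|^2\le\delta E\|\mathbf w\|^2)\le2\sqrt\delta.$$

PROOF. Rescale so that $E\|\mathbf w\|^2=1/\delta$, and rotate so that the coordinates $w_i\sim N(m_i,v_i)$, $v_i\ge0$, are independent. Completing the square and using $\exp(t)\ge1+t$ gives

$$E\exp(-w_i^2/2)=\Big\{(1+v_i)\exp\Big(\frac{m_i^2}{1+v_i}\Big)\Big\}^{-1/2}\le(1+v_i+m_i^2)^{-1/2}.$$

Since $\prod_i(1+v_i+m_i^2)\ge\sum_i(v_i+m_i^2)=1/\delta$, Markov's inequality yields

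$$\Pr(\|\mathbf w\|^2\le1)\le\exp(1/2)\,E\exp(-\|\mathbf w\|^2/2)\le2\sqrt\delta.\qquad\square$$

PROOF OF THEOREM 4.1. We first reduce all three cases to two statements that do not involve $k$.

By hypothesis $R_k/R_1\to1$. Lemma 5.1, applied to $P_k\mathbf e$, gives $\Pr(L_k\le\delta R_k)\le2\sqrt\delta$ for all large $n$ and all $\delta>0$. Hence $R_1/L_k=O_p(1)$, and any quantity that is $o_p(R_1)$ is also $o_p(L_k)$. By (4.2), the variable $L_1-L_k$ is nonnegative. Its mean is $R_1-R_k=o(R_1)$, so $L_1-L_k=o_p(R_1)$ by Markov's inequality. It thus suffices to prove

$$U-L_1-n^{-1}\boldsymbol\varepsilon^T\boldsymbol\varepsilon=o_p(R_1)\tag{5.1}$$

and, under Condition C.3,

$$V-U=o_p(R_1).\tag{5.2}$$

For (5.1), substitute $(I-A)\mathbf Y=\boldsymbol\varepsilon-\mathbf e$ into $U$ and use (2.1) to get

$$U-L_1-\frac1n\boldsymbol\varepsilon^T\boldsymbol\varepsilon=\frac2n\big\{\mathbf d^T\boldsymbol\varepsilon-(\boldsymbol\varepsilon^TA\boldsymbol\varepsilon-\sigma^2\operatorname{tr}A)\big\}.$$

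The first term in braces has second moment $\sigma^2E\|\mathbf d\|^2$, by independence. The second has second moment $2\sigma^4\operatorname{tr}A^2$, as one sees by diagonalizing $A$. Both moments are at most $2\sigma^2nR_1$ by (4.3). The right side is therefore $O_p(\sqrt{R_1/n})$, which is $o_p(R_1)$ by Condition C.2.

For (5.2), note that $n^{-1}\operatorname{tr}A^2\le\min(1,R_1/\sigma^2)$, so Condition C.3 gives $a\to0$ and $a^2=o(R_1)$. By (4.1), $(1-a)^2V=U-2\sigma^2a$, which rearranges to

$$(1-a)^2(V-U)=a(2-a)(U-\sigma^2)-\sigma^2a^2.$$

Now $L_1=O_p(R_1)$ and $n^{-1}\boldsymbol\varepsilon^T\boldsymbol\varepsilon=\sigma^2+O_p(n^{-1/2})$, so (5.1) gives $U-\sigma^2=O_p(R_1+n^{-1/2})$. Therefore

$$V-U=O_p(aR_1+an^{-1/2}+a^2)=o_p(R_1),$$

where the middle term satisfies $2an^{-1/2}\le a^2+n^{-1}=o(R_1)$ by Condition C.2. $\square$

**6. Discussion.** The arguments for (5.1) and (5.2) are the classical ones. The identity behind (5.1) is equation (4.5) of [5], and Bellec and Zhang [1] extend the second moment calculation to nonlinear estimates. The proof of (5.2) is a form of the usual comparison of the two scores; see [4, Theorem 3.3]. The saving comes from the opening reduction, which replaces both variance calculations for the losses and the whole separate analysis of latent effects. Example 3.2 shows that an argument through $L_1/R_1\to1$ could not reach the present generality.

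Conditions C.4 and C.5 cannot be weakened. Suppose that Condition C.2 and (4.4) hold. Subtracting (5.1) from (4.4) and using $L_k=O_p(R_1)$ gives $L_1-L_k=o_p(R_1)$. On the other hand, $n(L_1-L_k)=\|(I-P_k)\mathbf e\|^2$, so Lemma 5.1 with $\delta=1/16$ shows that $L_1-L_k\ge(R_1-R_k)/16$ with probability at least $1/2$. This forces $R_1-R_k=o(R_1)$.

Like the theorems of [5], Theorem 4.1 concerns nonrandom sequences $(\lambda,\Sigma)$. A conclusion about the minimizer of $V$ over a continuum would need bounds uniform in the tuning parameters, such as those of [7] for independent data, and we make no such claim.
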